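\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\erate}{{\cal E}}
\newcommand{\rrate}{{\cal R}}
\newcommand{\clen}{{\rm clen}}
\newcommand{\vlen}{{\rm vlen}}
\newcommand{\dsize}{{\rm dsize}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{The worst-case capacity \\ of distributed storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distributed storage system keeps source data on $N$ nodes of $\clen$ bits each. Node failures erase bits at rate $\erate$, and a repairer compensates by reading at rate $\rrate$ and writing. For Poisson failures, Luby and Richardson found the amount of source data that can be kept, to first order in $\erate/\rrate$.

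We determine this capacity at every read rate when nothing is assumed about which nodes fail. As $N$ grows it is asymptotic to
\begin{equation}\label{eq:main}
\frac{\rrate}{\erate}\left(1-e^{-\erate/\rrate}\right)\cdot N\cdot\clen .
\end{equation}
A deterministic repairer approaches this amount at a fixed read rate and never loses data, even when an adversary who watches it chooses the failures. At $\rrate=\erate$ it fills a fraction $1-1/e$ of the storage, where regenerating codes and basic liquid storage fill one half.

We also determine the capacity for every law of independent node lifetimes, with or without advance warning of failure. It is the value of a checkpointing problem for a single node. One explicit law has capacity \eqref{eq:main}, so no repairer of any kind can guarantee more.
\end{abstract}

\section{The Basic Storage System}\label{sec:basic}

We begin with the storage model of \cite{Luby} and the two kinds of failure that we treat. We then compare our results with what was known.

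The system has $N$ positions, each occupied by a node that holds $\clen$ bits. A failed node is replaced at once by a node holding zeroes. Failures occur at the nominal rate $\lambda N$, so bits are erased at rate $\erate=\lambda N\clen$. The source data consists of $\dsize$ uniformly random bits and is loaded at time $0$. A \emph{repairer} with $\vlen$ bits of reliable memory is told of each failure. It reads from the nodes at rate $\rrate$, computes, and writes to the nodes. We put
\[
\rho=\rrate/\erate ,\qquad 0<\rho<\infty .
\]
The source data is \emph{recoverable} at a given time if a decoder returns it from the node contents and the memory at that time.

Our upper bounds on $\dsize$ hold for very general repairers. The history of failures and an unlimited supply of random bits are available to the repairer and decoder free of charge. Each bit that the repairer requests may be any function of the node's content. Writes cost nothing, and a node may combine what it receives with what it holds. We require only that the repairer's actions be determined by its memory, the free information and the bits returned to it, that it perform finitely many operations in bounded time, and that it not read a node at or after the instant of failure.

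Our algorithms need only plain reads and overwrites. As in \cite{LR}, each repair step is atomic.

\subsection{Failure Models}

\subsubsection{Arbitrary failures}
The repairer has a clock that ticks at rate $\lambda N$, starting with tick $0$ at time $0$. A failure sequence is \emph{$f$-admissible} if at most $f$ failures occur between tick $s$ and tick $s+f$, for every $s$. It is \emph{periodic} if exactly one node fails midway between consecutive ticks. A periodic sequence is $f$-admissible for every $f$. Neither condition restricts which nodes fail.

\subsubsection{Random failures}
A \emph{node law} describes a lifetime $\tau>0$ of finite mean $1/\lambda$, together with any signals that a node gives as it ages, such as its model number, error counts or a warning. Formally, it is a filtration indexed by age in which $\tau$ is a stopping time. Nodes are independent samples from the law, unaffected by the data or the repairer. Each position is a stationary renewal process, and the signals seen so far are part of the free history.

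A \emph{checkpoint rule} watches a single node and marks some ages less than $\tau$ as checkpoints. Each decision may depend on what has been seen up to that age, and on randomness independent of the node. Let $\nu$ be the number of checkpoints and $\ell$ the last of them, with $\ell=0$ if there is none. Define
\begin{equation}\label{eq:gamma}
\Gamma(\rho)=\sup\{\lambda\,\E\ell\;:\;\E\nu\le\rho\}.
\end{equation}
If the node were running a computation, $\Gamma(\rho)$ would be the largest share of its work that could be saved with $\rho$ checkpoints on average. This is a form of a classical problem \cite{Young,TB}. Since rules can be mixed at random, $\Gamma$ is concave and nondecreasing, and hence continuous on $(0,\infty)$.

\subsection{Asymptotic Capacity}

Write $c=\dsize/(N\clen)$, so that $1-c$ is the storage overhead. For Poisson failures, Luby \cite{Luby} proved that the overhead must be at least $(1-o(1))/(2\rho)$ as $N$ and $\rho$ grow, and Luby and Richardson \cite{LR} gave algorithms that match this to first order. The analysis in \cite{LR} assumes exponential lifetimes. Its authors point out that this will not hold exactly in practice, and that their partially virtualized scheme relies on young nodes failing as often as predicted.

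Some earlier algorithms do not depend on which nodes fail. Under periodic failures, the basic liquid system \cite{Liquid} reaches $c=\rho/(1+\rho)$. The regenerating codes of Dimakis et al.\ \cite{Dimakis} reach $c=1-1/(2\rho)$ for $\rho\ge1$; see \cite{Luby} for the translation. Their optimality, like the results on cooperative repair \cite{ShumHu} and dynamical storage \cite{EB}, concerns a prescribed pattern of communication. The true worst-case capacity is larger than both of these values. It is
\[
C(\rho)=\rho\bigl(1-e^{-1/\rho}\bigr)=\int_0^1e^{-x/\rho}\,dx .
\]

\begin{theorem}[Arbitrary failures]\label{thm:worst}
(a) Let $c<C(\rho)$. There is a $\delta>0$ such that the following holds for all large $N$, and all $\clen$ large in terms of $N$. Some deterministic repairer with $\vlen\le2\,\clen/N$ stores at least $cN\clen$ source bits, reads at most $\rho\,\clen$ bits at each tick, and keeps the source data recoverable forever under every $\lfloor\delta N\rfloor$-admissible sequence. Its average write rate is at most $\rrate+\erate$.

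(b) Suppose that under every periodic sequence a repairer keeps the source data recoverable and, for every $s$, reads at most $\rho s\,\clen+K$ bits before failure $s+1$. Here $K$ is any constant. Then
\[
\dsize\le C(\rho)N\clen+\vlen+N+1 .
\]
\end{theorem}

Thus a strict limit on the read rate costs no more than a limit on its average. If the clock is driven by the failures themselves, part (a) applies to every sequence of single failures, whatever their timing.

For the next theorem, let $A$ have density $\lambda\prob(\tau>a)$, and put $\eta(T)=\E\min(A/T,1)$. This tends to $0$ as $T\to\infty$.

\begin{theorem}[Random failures]\label{thm:law}
Fix a node law.

(a) Let $c<\Gamma(\rho)$. There is a $\kappa>0$ such that the following holds for all large $N$, and all $\clen$ large in terms of $N$. Some repairer with $\vlen\le2\,\clen/N$ stores at least $cN\clen$ source bits, reads at most $\rrate/\lambda$ bits in each interval $(i/\lambda,(i+1)/\lambda]$, and loses data by time $T$ with probability at most $(\lambda T+1)e^{-\kappa N}$.

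(b) Suppose that a repairer reads at most $\rrate T$ bits in expectation during $[0,T]$, and that the source data is recoverable at time $T$ with probability at least $1-\varepsilon$. Then
\[
(1-\varepsilon)\,\dsize\le\bigl(\Gamma(\rho)+2\eta(T)\bigr)N\clen+\vlen+N+1 .
\]
\end{theorem}

For each $\rho$ we construct a law with $\Gamma(\rho)=C(\rho)$. An adversary therefore does no more harm than independent failures from a suitable lifetime distribution.

It also follows that the sensitivity noticed in \cite{LR} cannot be designed away. The partially virtualized scheme stores the fraction $c$ that solves $c/\rho-1+c+\ln c=0$. The left side increases with $c$. At $c=C=C(\rho)$ it equals
\[
C+\ln C-e^{-1/\rho}<2C-1-e^{-1/\rho}\le0,
\]
where the last step uses the convexity of $e^{-x/\rho}$. That scheme thus stores more than $C(\rho)$, and every repairer with its tradeoff loses data under some node law.

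Several of our tools are borrowed. Lemma \ref{lem:cut} combines Luby's compression argument \cite{Luby} with the node-by-node minimum in the cut-set bound of \cite{Dimakis}. Partial reads are turned into checkpoints by systematic sampling \cite{Madow}. The scheduler of Section \ref{sec:worst} is analyzed by Blackwell's approachability argument \cite{Blackwell}. Its water-filling form, its exponential weights and the constant $1-1/e$ have counterparts in online matching \cite{KVV,KP}.

Our results are asymptotic. We have not tuned the algorithms for systems of practical size or for access latency.

\section{A Logged Repair Scheme}\label{sec:log}

Both algorithms use one coding scheme and differ only in when they read. The repairer rarely decodes. It treats what it reads as new data, and stores that data in space that has recently become free. The decoder later works backwards through this log.

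\subsection{Pools and Rounds}

Each node is cut into $P$ equal \emph{stripes}, which hold separate parts of the source data and are run independently. We describe one stripe. On each node it has $L$ \emph{slots}, and each slot has $J=N^2$ \emph{cells}. A cell is a vector over a field of characteristic two with at least $NL$ elements. Reed--Solomon codes act on cells coordinate by coordinate, so a message of $k$ cells is determined by any $k$ cells of its codeword. For large $\clen$ the space lost in rounding the cell size is negligible.

At any time a slot is either \emph{vacant} or a member of one \emph{pool}. The slots of a replacement node are vacant. To \emph{release} a member is to read what has been written to it since it joined its pool, and then declare it vacant. A member is \emph{lost} if its node fails before it is released.

The stripe runs in \emph{epochs}, governed by positive integers $k_0,k_1,\dots$, each at most $NL$. At the start of an epoch the slots are divided between pool $0$ and pool $1$. The stripe's source data is split into $J$ messages of $k_0$ cells, and the $j$th message is encoded across the $j$th cells of pool $0$.

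The epoch then proceeds in \emph{rounds} $b=1,2,\dots$. Round $b$ ends after $k_b$ releases. At that moment all vacant slots become the members of pool $b+1$. In particular, every slot is in a pool at the start of each round.

We call pool $b$ \emph{sound} if at least $k_b$ of its original members have not been lost. Released members count as not lost.

\subsection{Writing the Log}

Everything read in round $b$ passes through a buffer in the repairer's memory and is written to pool $b$, in $J$ \emph{layers}. At a given point of the round, let $n$ be the number of releases from pool $b$, let $m$ be the number from earlier pools, and let $j$ be the number of layers written. After each release the repairer runs the following loop.

\begin{quote}
While $j<J$ and the buffer holds at least $k_b-n$ cells, remove $k_b-n$ cells from it. Encode this message across cell $j+1$ of the current members of pool $b$, and increase $j$ by one.
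\end{quote}

\noindent An empty message is encoded as zeroes. The $J$ source messages are regarded as the layers of pool $0$.

\begin{lemma}\label{lem:log}
As long as all pools are sound, the source data is recoverable, and the buffer holds fewer than $NL$ cells between repair steps.
\end{lemma}

\begin{IEEEproof}
Suppose inductively that round $b$ starts with an empty buffer and with all layers of the earlier pools written. We claim that during the round the buffer holds
\begin{equation}\label{eq:buffer}
Jm-j(k_b-n)
\end{equation}
cells. A release from an earlier pool adds $J$ cells and increases $m$. A release from pool $b$ adds $j$ cells and increases $n$. Writing a layer removes $k_b-n$ cells and increases $j$. Each of these steps preserves \eqref{eq:buffer}.

Since $m\le k_b-n$, the buffer holds at most $(J-j)(k_b-n)$ cells, with equality after the last release of the round. So the loop always ends with fewer than $k_b$ cells in the buffer. At the end of the round it writes all remaining layers and empties the buffer. This completes the induction.

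Now consider a layer of pool $b$ whose message has $k_b-n$ cells. Exactly $n$ members had been released when it was written. By soundness, at least $k_b-n$ of the members to which it was written have not been lost. For each of them, the layer's cell is either still on the node or was read afterwards. In the second case it lies in the buffer or in the message of a later layer. Hence the messages can be decoded in reverse order of writing, ending with the source messages.
\end{IEEEproof}

\subsection{Refresh, Memory and Write Traffic}

An epoch ends with a \emph{refresh}. The repairer reads all $NL$ slots of the stripe, decodes its source data, discards the log, and starts a new epoch.

Every step, including a refresh, can be carried out one coordinate at a time. Apart from the buffers, the repairer needs only working space for one coordinate and a record of the layers and releases in the current epochs. The size of these does not depend on $\clen$. The $P$ buffers together hold at most $N\clen/J=\clen/N$ bits. Thus $\vlen\le2\,\clen/N$ when $\clen$ is large.

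We charge each release as a read of a whole slot. A slot is written at most once each time it joins a pool. After the initial loading, it joins only as the result of a release, a refresh or a failure. The bits written therefore never exceed the bits charged as read, plus the bits erased, plus $N\clen$.

\section{Repair Under Arbitrary Failures}\label{sec:worst}

In this section we prove Theorem \ref{thm:worst}(a). Choose $\rho'<\rho$ with $C(\rho')>c$. For an integer $L\ge2$ put
\[
\sigma=\rho'L,\qquad \gamma=\frac{\sigma}{\sigma+1},\qquad
\phi=\sum_{i=1}^L\gamma^i=\sigma(1-\gamma^L).
\]
We have $\phi/L\to C(\rho')$ as $L\to\infty$. We may assume $c>0$, and we fix $L$ so that
\begin{equation}\label{eq:L}
(\phi-2)/L>c,\qquad \rho'+2/L\le\rho .
\end{equation}

\subsection{Slot Queues and Weights}

Each node keeps the $L$ slots of the stripe in a queue. Only the head is ever released, and it then moves to the tail. Pool members thus always precede vacant slots. The slot in place $i$, counted from the head, has \emph{weight} $\gamma^i$. At the start of an epoch the tail slots form pool $1$, and all others form pool $0$.

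To see where the weights come from, imagine that before each release the node had to survive a trial with success probability $\gamma$. There would be $\sigma$ releases per failure on average, and the slot in place $i$ would be read with probability $\gamma^i$. The repairer will make every failure sequence match these averages, pool by pool.

For a node $v$, let $\bu_v$ be the vector indexed by pools whose $b$th entry is
\[
u_{v,b}=\sigma^{-1}\times(\text{total weight of the members of pool $b$ on $v$}).
\]
The entries are nonnegative and have sum at most $\phi/\sigma<1$. Hence $\|\bu_v\|\le1$ in the Euclidean norm.

The repairer maintains a vector $\bx$, which is zero at the start of the epoch. With $\bu_v$ evaluated just before the event, it updates
\begin{equation}\label{eq:update}
\bx\leftarrow\bx+\bu_v\quad\text{on a release from $v$},\qquad
\bx\leftarrow\bx-\sigma\bu_v\quad\text{on a failure of $v$}.
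\end{equation}

Let $V_b$ be the number of released members of pool $b$ plus the total weight of its current members. At least $V_b$ members of the pool have not been lost. A release from $v$ multiplies the contribution of each member on $v$ by $1/\gamma=1+1/\sigma$. This includes the head, whose contribution goes from $\gamma$ to $1$. A failure of $v$ removes these contributions. Therefore
\begin{equation}\label{eq:value}
V_b=V_b^0+x_b,
\end{equation}
where $V_b^0$ is the weight of pool $b$ when it was formed.

It remains to keep $\bx$ small. The two updates in \eqref{eq:update} point in exactly opposite directions. If the failure of a node would push $\bx$ outwards, a release from that same node pulls it inwards.

\subsection{The Release Rule}

Let $f\ge\max(L,L/\sigma)$ be an integer. The stripe is \emph{served} once every $f$ ticks. During a service, let $\bx^0$ be the value of $\bx$ when the service began, and call $\langle\bx^0,\bu_v\rangle$ the \emph{score} of $v$.

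\begin{quote}
While some score is negative and fewer than $\sigma f$ releases have been made in this service, choose a node of least score $\theta$. Release its head repeatedly until its score exceeds $\theta$.
\end{quote}

A pool formed during the service has entry zero in $\bx^0$, so its formation changes no score. A node of negative score has a pool member at its head, so each release is legal. After at most $L$ releases a node has no members left from the older pools, and its score is zero. A service therefore makes at most $\sigma f+L\le2\sigma f$ releases.

\begin{lemma}\label{lem:step}
Let $\Delta$ be the change in $\bx$ caused by a service and by at most $f$ failures that follow it. Then $\langle\bx^0,\Delta\rangle\le0$ and $\|\Delta\|\le3\sigma f$.
\end{lemma}

\begin{IEEEproof}
The norm bound follows from \eqref{eq:update}. Let $\theta^*$ be the smaller of $0$ and the least score at the end of the service. The least score does not decrease from one choice of a node to the next, so every release was made at a score of at most $\theta^*$. If $\theta^*<0$, at least $\sigma f$ releases were made. In either case the releases contribute at most $\sigma f\theta^*$ to $\langle\bx^0,\Delta\rangle$.

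Every node that then fails has score at least $\theta^*$. This includes a replacement node, whose score is zero. The failures therefore contribute at most $-\sigma f\theta^*$.
\end{IEEEproof}

\subsection{Parameters}

Set
\[
f=\lfloor\delta N\rfloor,\qquad M=\lceil LN/f\rceil,\qquad P=fM,
\]
\[
B=\lceil8\sigma L\gamma^{-L}\rceil+1,\qquad
\Lambda=\bigl\lceil6\sigma f\sqrt{M(B+1)}\,\bigr\rceil .
\]
For $\delta\le1$ we have $LN\le P\le2LN$, and so $f\sqrt M\le N\sqrt{2L\delta}$. The numbers $L,\sigma,\gamma,B$ do not depend on $N$ or $\delta$. We can thus fix $\delta>0$ so small that, for all large $N$,
\begin{equation}\label{eq:small}
3B\Lambda\le N\gamma^L/2 .
\end{equation}
For large $N$ we also have $f\ge\max(L,L/\sigma)$. Finally, put
\[
k_0=\lceil N(\phi-\gamma^L)\rceil-\Lambda,\qquad
k_b=\lceil N\gamma^L\rceil-3b\Lambda\quad(1\le b\le B).
\]

All stripes start an epoch at time $0$. At tick $s\ge1$, the stripe whose number is congruent to $s$ modulo $P$ is refreshed. Then the $M$ stripes whose numbers are congruent to $s$ modulo $f$ are served.

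\subsection{Analysis}

\begin{proposition}\label{prop:sound}
Under every $f$-admissible sequence, all pools are sound at all times.
\end{proposition}

\begin{IEEEproof}
Regard an epoch as beginning with a service, which does nothing because $\bx=0$. The epoch then has at most $M$ services, each followed by at most $f$ failures. It has at most $2\sigma fM\le4\sigma LN$ releases. By \eqref{eq:small}, each of the rounds $1,\dots,B$ needs at least $N\gamma^L/2$ releases. So round $B$ is never completed, and only pools $0,\dots,B$ occur.

By Lemma \ref{lem:step}, $\|\bx\|^2$ grows by at most $(3\sigma f)^2$ from the start of one service to the start of the next. In between, $\bx$ moves by at most $3\sigma f$. Hence $\|\bx\|\le6\sigma f\sqrt M$ throughout the epoch, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:l1}
\sum_b|x_b|\le\Lambda .
\end{equation}

We have $V_0^0=N(\phi-\gamma^L)$ and $V_1^0=N\gamma^L$. The number of members that have not been lost is an integer, so \eqref{eq:value} and \eqref{eq:l1} show that pools $0$ and $1$ are sound.

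Now consider a completed round $b$. At its start the pool members have total weight $N\phi$. During the round, their total weight plus the number of releases changes exactly as $\sum_{b'}x_{b'}$ does, and so by at most $2\Lambda$. After $k_b$ releases their weight is at most $N\phi-k_b+2\Lambda$. All slots together still weigh $N\phi$, so the vacant ones weigh $V_{b+1}^0\ge k_b-2\Lambda$. It follows that $V_{b+1}\ge k_b-3\Lambda=k_{b+1}$ for the rest of the epoch.
\end{IEEEproof}

By Lemma \ref{lem:log} the source data is always recoverable. Since $\Lambda\le N$, it fills a fraction $k_0/(NL)\ge(\phi-2)/L>c$ of the storage. A slot holds at most $\clen/(PL)$ bits, so the number of bits read at one tick is at most
\[
\bigl(M(\sigma f+L)+NL\bigr)\frac{\clen}{PL}
=\Bigl(\rho'+\frac1f+\frac NP\Bigr)\clen\le\rho\,\clen
\]
by \eqref{eq:L}. The bounds on memory and writes were proved in Section \ref{sec:log}. This proves Theorem \ref{thm:worst}(a).

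\section{A Checkpointing Approach to Random Failures}\label{sec:law}

We now show that every repairer gives rise to checkpoint rules, and that every checkpoint rule gives rise to a repairer. We then construct the law that proves Theorem \ref{thm:worst}(b).

\subsection{A Bound for Every Repairer}

Assume the hypotheses of Theorem \ref{thm:law}(b). Let $v$ be a node present at time $t\le T$. If $v$ is still present at time $T$, put $m_v(t)=1$. Otherwise put
\[
m_v(t)=\min\Bigl(1,\ \frac{\text{bits read from $v$ after time $t$}}{\clen}\Bigr).
\]

\begin{lemma}\label{lem:cut}
For every $t\in[0,T]$,
\[
(1-\varepsilon)\,\dsize\le\vlen+N+1+\clen\;\E\sum_{v\text{ present at }t}m_v(t).
\]
\end{lemma}

\begin{IEEEproof}
Condition on all failures, signals and random bits. These are independent of the source data. Flag the nodes with $m_v(t)=1$, and write down the following in order: the memory at time $t$, the $N$ flags, the contents of the flagged nodes at time $t$, and the bits later returned by the unflagged nodes, in the order in which they are requested.

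From this string one can simulate the system from time $t$ to time $T$. The contents of flagged nodes and of replacement nodes are known throughout. A request to an unflagged node is answered with the next bit of the string. All unflagged nodes fail by time $T$, so the simulation yields the entire state at time $T$.

The simulation also determines where the string ends. The possible strings are therefore prefix free, and the conditional entropy of the final state is at most their expected length. By Fano's inequality that entropy is at least $(1-\varepsilon)\dsize-1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:law}(b)]
We integrate Lemma \ref{lem:cut} over $t$. In each position, the remaining life of the node present at time $0$ and the age of the node present at time $T$ are both distributed as $A$. These nodes contribute at most $2NT\eta(T)$ to $\E\int_0^T\sum_vm_v(t)\,dt$.

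Now let $v$ be the $i$th replacement in a given position, and let $q_v$ be the probability that it is born by time $T$. Condition on that event, which depends only on its predecessors. Let $R_v(a)\,\clen$ be the number of bits read from $v$ by age $a$, ignoring reads after time $T$. Take an independent $U$ uniform on $[0,1)$, and mark a checkpoint at each age where $\lfloor R_v(a)+U\rfloor$ increases.

Until $v$ fails, the run of the system is determined by the signals of $v$ and by variables independent of $v$. So this is a checkpoint rule. It has $\E\nu\le\rho_v$, where $\rho_v=\E R_v(\tau)$. Given the run of the system, there is a checkpoint after age $a$ with probability
\[
\min\bigl(1,\,R_v(\tau)-R_v(a)\bigr).
\]
If $v$ fails by time $T$, this is the value of $m_v$ at age $a$. The expected integral of $m_v$ on that event is therefore at most $\E\ell\le\Gamma(\rho_v)/\lambda$.

Stationarity gives $\sum_vq_v=\lambda NT$. The bound on reads gives $\sum_vq_v\rho_v\le\rho\lambda NT$. Since $\Gamma$ is concave and nondecreasing,
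\[
\sum_vq_v\Gamma(\rho_v)/\lambda\le NT\,\Gamma(\rho).
\]
Adding the two contributions and dividing by $T$ completes the proof.
\end{IEEEproof}

\subsection{Repair by Checkpoints}

We turn to Theorem \ref{thm:law}(a), and may assume $c>0$. By continuity of $\Gamma$, there are a number $\rho'<\rho$ and a rule with $\E\nu\le\rho'$ and $c':=\lambda\E\ell>c$. By monotone convergence we may truncate the rule so that $\nu$ is bounded. We may also drop any checkpoint at age $0$. Every node follows this rule from birth, with its own independent randomness.

Choose $\epsilon>0$ with $(1-2\epsilon)c'>c$ and $\rho'+2\epsilon\le\rho$. We use the scheme of Section \ref{sec:log} with $L=1$ and $P=\lceil1/\epsilon\rceil$. At each checkpoint of a node, its slot is released in every stripe where it is not vacant. The stripes are refreshed in turn, one at each time $i/\lambda$. At the start of an epoch, the first $\lceil\epsilon N\rceil$ positions form pool $1$ and the rest form pool $0$.

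Let $Z_1(t)$ and $Z_0(t)$ count the nodes in these two sets of positions, respectively, that are present at time $t$ and have a checkpoint after $t$. By stationarity each position is counted with probability $c'$, and has checkpoints at rate $\lambda\E\nu$. Almost surely no two positions have an event at the same instant.

Put $B=\lceil2P\rho/(\epsilon c')\rceil+1$ and $\Lambda=\lceil\delta N\rceil$, where $\delta>0$ is so small that $4B\Lambda\le\epsilon c'N/2$ for large $N$. Set
\[
k_0=\lceil\E Z_0\rceil-\Lambda,\qquad k_b=\lceil\E Z_1\rceil-4b\Lambda\quad(1\le b\le B).
\]
Call an interval $[i/\lambda,(i+1)/\lambda]$ \emph{typical} if it contains at most $(\rho'+\epsilon)N$ checkpoints, and if $Z_0$ and $Z_1$ stay within $\Lambda$ of their means throughout it. The following is proved in Appendix \ref{app:typical}.

\begin{lemma}\label{lem:typical}
There is a $\kappa>0$ such that, for large $N$, each interval is typical with probability at least $1-e^{-\kappa N}$.
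\end{lemma}

The repairer halts rather than serve more than $(\rho'+\epsilon)N$ checkpoints in one interval. With the refresh, it thus reads at most $\rho N\clen=\rrate/\lambda$ bits per interval. For large $N$ it stores a fraction $k_0/N\ge(1-2\epsilon)c'>c$.

Suppose that all intervals up to time $T$ are typical. An epoch then has at most $P\rho N$ releases. Each of the rounds $1,\dots,B$ needs at least $\epsilon c'N/2$, so round $B$ is never completed.

A pool member whose node has a future checkpoint is never lost. Hence pools $0$ and $1$ are sound. For later pools, let $Z=Z_0+Z_1$, and let $t_b$ be the start of round $b$. At time $t_b$ there are $Z(t_b)$ members with a future checkpoint. Of these, $k_b$ are released during the round and the rest are still waiting at time $t_{b+1}$. The number of members of pool $b+1$ with a future checkpoint is therefore
\[
Z(t_{b+1})-\bigl(Z(t_b)-k_b\bigr)\ge k_b-4\Lambda=k_{b+1}.
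\]
All pools are sound. Lemmas \ref{lem:log} and \ref{lem:typical} and a union bound now give Theorem \ref{thm:law}(a).

\subsection{The Least Favorable Law}

A law \emph{without signals} reveals nothing about a node except that it has not yet failed. For such laws there is a simple way to bound $\Gamma$.

\begin{lemma}\label{lem:dual}
Consider a law without signals. Let $g\ge0$ be a function of $\tau$, and suppose that
\[
\E\bigl[(a-g)^+\mid\tau>a\bigr]\le\theta
\]
whenever $a\ge0$ and $\prob(\tau>a)>0$. Then $\Gamma(\rho)\le\lambda(\E g+\theta\rho)$.
\end{lemma}

\begin{IEEEproof}
Once its own randomness is fixed, a rule is a list of ages $a_i$, of which those below $\tau$ are used. We have
\[
\ell\le g+\sum_{i:\,a_i<\tau}(a_i-g)^+ .
\]
Taking expectations gives $\E\ell\le\E g+\theta\sum_i\prob(\tau>a_i)=\E g+\theta\,\E\nu$.
\end{IEEEproof}

Fix $\rho$. Let $Y$ be exponential with mean $\rho$, and put $\theta=\prob(Y<1)=1-e^{-1/\rho}$. Let $\xi,\xi_1,\xi_2,\dots$ be independent of $Y$ and of each other, each distributed as $1-Y$ conditioned on $Y<1$. Their density is $e^{-(1-x)/\rho}/(\rho\theta)$ on $(0,1)$. Define the renewal function
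\[
Q(x)=\sum_{n\ge0}\prob(\xi_1+\dots+\xi_n\le x).
\]
It vanishes for $x<0$. On $[0,\infty)$ it is continuous and strictly increasing, starts at $Q(0)=1$, grows linearly, and satisfies
\begin{equation}\label{eq:renewal}
Q(x)=1+\E Q(x-\xi).
\end{equation}

\begin{proposition}\label{prop:least}
The law without signals whose lifetime is $\tau=Q(Y)$ has $\Gamma(\rho)\le C(\rho)$.
\end{proposition}

\begin{IEEEproof}
We apply Lemma \ref{lem:dual} with $g=Q(Y-1)$. An age $a\ge1$ has the form $Q(x)$ with $x\ge0$. Given $\tau>a$, the variable $Y-x$ is again exponential with mean $\rho$, and $g<a$ only if $Y-x<1$. Hence \eqref{eq:renewal} gives
\[
\E\bigl[(a-g)^+\mid\tau>a\bigr]=\theta\,\E\bigl[Q(x)-Q(x-\xi)\bigr]=\theta .
\]
For $a<1$ the condition $\tau>a$ always holds, and the expectation is no larger than at $a=1$.

Lack of memory also gives $\E g=e^{-1/\rho}\,\E\tau$. Combined with \eqref{eq:renewal}, it gives
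\[
\E\tau=1+\prob(Y\ge\xi)\,\E\tau,\qquad
\prob(Y\ge\xi)=\int_0^1e^{-x/\rho}\,\frac{e^{-(1-x)/\rho}}{\rho\theta}\,dx=\frac{e^{-1/\rho}}{\rho\theta}.
\]
Thus $\lambda=1-e^{-1/\rho}/(\rho\theta)$, and
\[
\Gamma(\rho)\le e^{-1/\rho}+\lambda\theta\rho=\rho\theta=C(\rho).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:worst}(b)]
Let nodes fail according to the law of Proposition \ref{prop:least}. Almost surely they fail one at a time. Immediately after each failure, carry out the operations that the given repairer would perform before the next failure of the corresponding periodic sequence. No data is ever lost. The expected number of bits read by time $T$ is at most $\rho\lambda NT\clen+K$. Apply Theorem \ref{thm:law}(b) with $\varepsilon=0$, let $T\to\infty$, and use the continuity of $\Gamma$.
\end{IEEEproof}

In the same way, the repairer of Theorem \ref{thm:worst}(a) can be run under any node law. Theorem \ref{thm:law}(b) then shows that $\Gamma(\rho)\ge C(\rho)$ for every law. So equality holds in Proposition \ref{prop:least}, and $C(\rho)$ is the minimum of $\Gamma(\rho)$ over all node laws. At the other extreme, a fixed lifetime gives $\Gamma(\rho)=\min(\rho,1)$, since a single checkpoint just before failure saves almost everything.

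\subsection{Small Overhead}

We end by showing how aging changes the first-order tradeoff of \cite{Luby,LR}. The answer is the square-root rule of checkpointing \cite{Young,LML}, which Theorem \ref{thm:law} turns into a statement about all repairers. Appendix \ref{app:small} contains a proof.

\begin{proposition}\label{prop:small}
Consider a law without signals whose lifetime has a density $p$ that is continuous and positive on $(0,\infty)$. Let $S(a)=\prob(\tau>a)$ and $I=\int_0^\infty\sqrt{p(a)S(a)}\,da$. As $\rho\to\infty$,
\[
\Gamma(\rho)=1-\frac{\lambda I^2+o(1)}{2\rho}.
\]
Moreover $\lambda I^2\le1$, with equality only for exponential lifetimes.
\end{proposition}

\appendices

\section{Proof of Lemma \ref{lem:typical}}\label{app:typical}

Cut the interval into a number of pieces that does not depend on $N$, so that each piece contains at most $\delta N/4$ births and checkpoints in expectation. Consider the number of checkpoints in the interval, the number of births and checkpoints in each piece, and the values of $Z_0$ and $Z_1$ at the endpoints of the pieces.

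Each of these is a sum over positions of independent, identically distributed terms. Because $\nu$ is bounded, each term is at most a constant times the number of nodes that occupy the position during the interval. That number has a geometric tail, since each new node outlives some fixed $a_0>0$ with probability at least $1/2$. By the Chernoff bound, with probability $1-e^{-\Omega(N)}$ all of the sums are within $\min(\epsilon,\delta/4)N$ of their means.

On this event the interval has at most $(\rho'+\epsilon)N$ checkpoints. The counts $Z_0$ and $Z_1$ change only at a birth or a checkpoint, and then by at most one. They therefore move by at most $\delta N/2$ within a piece, and stay within $3\delta N/4\le\Lambda$ of their means. \hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:small}}\label{app:small}

The Cauchy--Schwarz inequality gives $I^2\le1/\lambda$. Equality holds only if $p$ is proportional to $S$, which means that $\tau$ is exponential.

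For the lower bound on $\Gamma$, fix $\epsilon>0$ and put
\[
r(a)=\frac{\sqrt{p(a)/S(a)}+\epsilon}{I+\epsilon/\lambda},
\]
so that $\int rS=1$. With $U$ uniform on $[0,1)$, mark the ages where $U+\rho\int_0^ar$ is a positive integer. Then $\E\nu=\rho$. The variable $\rho(\tau-\ell)$ is at most $1/\inf r$, and its mean given $\tau$ tends to $1/(2r(\tau))$ as $\rho\to\infty$. By dominated convergence,
\[
\limsup_{\rho\to\infty}\,2\rho\bigl(1-\Gamma(\rho)\bigr)\le\lambda\,\E\frac1{r(\tau)}\le\lambda I(I+\epsilon/\lambda).
\]
Now let $\epsilon\to0$.

For the upper bound, fix $K>1$. Let $y=\sqrt{S/p}$ on $[1/K,K]$ and $y=0$ elsewhere, and put $I_K=\E y(\tau)$. For small $h>0$ the variable $g=\tau-hy(\tau)$ is nonnegative. Since $p$ and $S$ are positive and uniformly continuous near $[1/K,K]$,
\[
\E\bigl[(a-g)^+;\ \tau>a\bigr]=\int_a^\infty\bigl(hy(s)-(s-a)\bigr)^+p(s)\,ds\le(1+o(1))\,\frac{h^2}{2}\,S(a)
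\]
as $h\to0$, uniformly in $a$. Lemma \ref{lem:dual} with $h=I_K/\rho$ gives
\[
1-\Gamma(\rho)\ge\lambda\Bigl(hI_K-(1+o(1))\frac{\rho h^2}2\Bigr)=\frac{\lambda I_K^2-o(1)}{2\rho}.
\]
Finally, $I_K\to I$ as $K\to\infty$. \hfill$\blacksquare$

\end{document}
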